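\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\let\Re=\undefined \DeclareMathOperator{\Re}{Re}
\let\Im=\undefined \DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The sharp constant and the sets of divergence]{The failure of the strong Nonlinear Carleson Conjecture: the sharp constant and the sets of divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denisov showed that, for Krein systems with coefficient $A\in L^2(\R^+)$, the argument of the transmission coefficient can diverge and its maximal function obeys no weak-type bound. We find the exact form of both failures. For $A$ supported on $[0,T]$, the best constant in the weak-type bound at level $\lambda$ is $\frac12\log N+O((\log\log N)^3)$, where $N=T\|A\|_2^2/(\lambda+\lambda^2)$, uniformly in all parameters. The sets of divergence are precisely the $G_{\delta\sigma}$ subsets of the line.
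\end{abstract}

\maketitle

\section{Krein systems, two questions, and the main results}

Let $A\in L^2(\R^+)$. The Krein system with coefficient $A$ is
\begin{equation}\label{ks}
\partial_xX=\begin{pmatrix}ik&-\overline A\\-A&0\end{pmatrix}X,\qquad X(0,k)=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad X=\begin{pmatrix}\fA^*&\fB^*\\ \fB&\fA\end{pmatrix},
\end{equation}
where $f^*(k)=e^{ikx}\overline{f(\bar k)}$. We take the following facts from \cite{DKr} (see also \cite[Section 1]{D1}). The entries of $X$ are entire in $k$, and
\begin{equation}\label{det}
\fA\fA^*-\fB\fB^*=e^{ikx},\qquad |\fA|^2\ge1+\max(|\fB|^2,|\fB^*|^2)\quad\text{if }\Im k\ge0.
\end{equation}
The function $\fA$ is outer in $\C^+$. With $\cC h(k):=\frac1{\pi i}\int_\R\frac{h(s)}{s-k}\,ds$, one has
\begin{equation}\label{outer}
\log\fA=\cC(\log|\fA|),\qquad \int_\R\log|\fA(x,\xi)|\,d\xi=\pi\int_0^x|A|^2dt.
\end{equation}
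This fixes a continuous branch of $\arg\fA$ in $\overline{\C^+}$. For $\xi\in\R$, let $S_\xi=\{k:|\Re k-\xi|\le\Im k\}$ be the closed Stolz angle, and put
\[
\fM(\xi,A)=\sup_{x\ge0,\,k\in S_\xi}|\arg\fA(x,k)|,\qquad \fM_w(\xi,A)=\sup_{x\ge0}|\arg\fA(x,\xi)|.
\]
Denisov \cite{D1} considered two questions. The first is the strong version of the Nonlinear Carleson Conjecture (NCC).\medskip

\noindent{\bf Q1.} {\it Do $\fA(x,\xi)$ and $\fB(x,\xi)$ converge for a.e.\ $\xi$ as $x\to\infty$?}\smallskip

\noindent{\bf Q2.} {\it Are $\fM$ and $\fM_w$ finite a.e., and do they satisfy weak-$L^1$ bounds in terms of $\|A\|_2$?}\medskip

For $A\in L^p$ with $p<2$, convergence is known \cite{CK,OSTTW}. The main theorem of \cite{D1} says that for $p=2$ both answers are negative. The example there diverges on an interval, and divergence at every point is obtained in \cite{D2}. In quantitative terms, \cite[Theorem 1.2]{D1} gives coefficients of norm $\sim1$ on $[0,T]$ with $\fM\gtrsim\log T$ on a set of measure $\gtrsim1$. The examples for $\fM_w$ in \cite{D1} are much sparser, and their argument is of order $\log\log T$. In the positive direction, for polynomials orthogonal on the circle the Menshov--Rademacher theorem gives convergence when the recursion coefficients are square summable with the weight $\log^2n$, see \cite{DY}. The modulus $|\fA|$ is studied in \cite{P} under an additional decay assumption.\medskip

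\noindent{\it Notation.} Constants $C,C_0,C_1,\dots$ and those hidden in $\lesssim$, $\sim$ and $O(\cdot)$ are absolute unless a subscript shows a dependence. We write $|E|$ for Lebesgue measure, $P_\eta(s)=\frac1\pi\frac{\eta}{s^2+\eta^2}$ for the Poisson kernel, and $M_{\rm HL}$ for the uncentered Hardy--Littlewood maximal operator. For an interval $J$ with center $c_J$, we set $k_J=c_J+i|J|$.\medskip

Our first result solves asymptotically the extremal problem behind Q2. Let
\[
\cE(T,\delta,\lambda)=\sup\bigl\{|\{\xi\in\R:\fM(\xi,A)>\lambda\}|:\ \supp A\subset[0,T],\ \|A\|_2\le\delta\bigr\},
\]
and define $\cE_w$ in the same way using $\fM_w$.

\begin{theorem}\label{t1}
Let $T,\delta,\lambda>0$ and $N:=T\delta^2/(\lambda+\lambda^2)\ge100$. Then
\[
\Bigl(\tfrac12\log N-C\log\log N\Bigr)\frac{\delta^2}\lambda\le\cE_w(T,\delta,\lambda)\le\cE(T,\delta,\lambda)\le\Bigl(\tfrac12\log N+C(\log\log N)^3\Bigr)\frac{\delta^2}\lambda .
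\]
The upper bound remains true if $|\arg\fA|$ is replaced by $|\log\fA|$ in the definition of $\fM$.
\end{theorem}

No smallness of $\delta$ or $\lambda$ is assumed. If $N<100$, enlarging $T$ gives $\cE\lesssim\delta^2/\lambda$.

The second result describes all the sets on which convergence in Q1 and finiteness in Q2 can fail. No null sets are neglected in it. Let $\mathcal D(A)$ be the set of $\xi\in\R$ for which the pair $(\fA(x,\xi),\fB(x,\xi))$ has no finite limit as $x\to\infty$.

\begin{theorem}\label{t2}
For $E,G\subset\R$, the following are equivalent.
\begin{itemize}
\item[(a)] There is $A\in L^2(\R^+)$ with $\mathcal D(A)=E$ and $\{\fM_w(\cdot,A)=\infty\}=G$.
\item[(b)] $E$ is a $G_{\delta\sigma}$ set, $G$ is a $G_\delta$ set, and $G\subset E$.
\end{itemize}
Suppose that {\rm(b)} holds, $\epsilon>0$, and $w\ge1$ is nondecreasing with $\liminf_{x\to\infty}w(x)/\log x=0$. Then $A$ in {\rm(a)} can be chosen smooth and such that $\int|A|^2w\,dx<\epsilon$, $\{\fM(\cdot,A)=\infty\}=G$, and $\fB/\fA$ converges uniformly on $\R$.
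\end{theorem}

Theorem \ref{t1} shows that the assumption on $w$ cannot be relaxed.

\begin{corollary}\label{c1}
If $\int|A|^2\log(2+x)\,dx<\infty$, then $|\mathcal D(A)|=0$ and $\fM(\xi,A)<\infty$ for a.e.\ $\xi$.
\end{corollary}

\noindent{\bf Remark.} We do not determine the true size of the remainder in Theorem \ref{t1}. Nor do we address the weak version of NCC, that is, the a.e.\ convergence of $\fB/\fA$ for all $A\in L^2$.\medskip

The extremal coefficients are chirps. Muscalu, Tao and Thiele \cite{MTT} used chirps to disprove $L^2$ bounds for individual terms of the multilinear expansion of $X$, and the logarithmic phase of a chirp is familiar from the Landau--Zener model \cite{Z}. The mechanism is that of \cite{D1}: the mass of $\log|\fA|$ accumulates on one side of $\xi$. We also follow \cite{D1} in joining damped samples, and the choice of samples in Theorem \ref{t2} is the classical one of Hahn \cite{H} and Sierpi\'nski \cite{S}. The selection of time intervals in the upper bound is modeled on Carleson's $\log\log n$ estimate for Fourier sums \cite{C}.

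The constant $\frac12$ appears as follows. Suppose that $\log|\fA(T,\cdot)|$ has height $\alpha\lesssim1$ and width $1$. At a given $\xi$, the time $x$ matters only up to some precision $\ell$. Then only frequency scales between $1/\ell$ and $1$ contribute, so the argument is at most about $\frac\alpha\pi\log\ell$. There are also only $T/\ell$ times to choose from, so for most $\xi$ it is at most about $\frac\alpha\pi\log(T/\ell)$. The smaller of these two numbers does not exceed $\frac\alpha{2\pi}\log T$.

\section{Transfer matrices on subintervals and the upper bound in Q2}

For $I=[y,x]$, the matrix $X_I=X(x,k)X(y,k)^{-1}$ solves \eqref{ks} with a shifted coefficient, so its entries satisfy \eqref{det} and \eqref{outer} with $[0,x]$ replaced by $I$. Put
\[
F_I=u_I+iv_I=\log\fA_I,\qquad f_I=\fB_I/\fA_I,\qquad g_I=\fB_I^*/\fA_I,\qquad F_I^\#(\xi)=\sup_{S_\xi}|F_I|.
\]
A subscript $x$ stands for the interval $[0,x]$. By \eqref{det},
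\begin{equation}\label{fg}
\max(|f_I|^2,|g_I|^2)\le1-e^{-2u_I}\le2u_I\quad\text{in }\overline{\C^+}.
\end{equation}
We use two symmetries of \eqref{ks}. Multiplying $A$ by $e^{i\ell x}$ translates $\fA$ in $k$. For the dilation $A^{(\mu)}(x)=\mu A(\mu x)$, one has
\begin{equation}\label{dil}
\fA(x,k,A^{(\mu)})=\fA(\mu x,k/\mu,A),\qquad\|A^{(\mu)}\|_2^2=\mu\|A\|_2^2 .
\end{equation}

We also need standard facts from function theory (see, e.g., \cite{G}). If $F$ is analytic in $\C^+$ and $\Re F\ge0$, then
\begin{equation}\label{SP}
|F'(k)|\le\Re F(k)/\Im k.
\end{equation}
In particular, $|F(k')-F(k)|\lesssim\Re F(k)$ when $k$ and $k'$ are at bounded hyperbolic distance. For a finite positive measure $\sigma$,
\begin{equation}\label{weak}
\Bigl|\Bigl\{\xi:\sup_{k\in S_\xi\cap\C^+}\Bigl|\int\frac{d\sigma(s)}{s-k}\Bigr|>R\Bigr\}\Bigr|\lesssim\frac{\sigma(\R)}R,\quad\text{hence}\quad|\{F_I^\#>R\}|\lesssim\frac{\|A\|^2_{L^2(I)}}R.
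\end{equation}
If $\Re F\ge0$ and $J$ is an interval, we split the Herglotz measure of $F$ into its parts on and off $5J$ and obtain the local form
\begin{equation}\label{locweak}
\Bigl|\Bigl\{\xi\in J:\sup_{k\in S_\xi,\ 0<\Im k\le|J|}|F(k)-F(k_J)|>R\Re F(k_J)\Bigr\}\Bigr|\lesssim\frac{|J|}R.
\end{equation}
Finally, let $\phi(\theta)=\sqrt{\log\cosh\theta}$ for $\theta\ge0$. This function increases, and it is subadditive because $\phi(\theta)/\theta$ decreases.

\begin{lemma}\label{join}
Let the interval $I'$ start where $I$ ends. Then, in $\overline{\C^+}$,
\begin{gather}
F_{I\cup I'}=F_I+F_{I'}+\log(1+g_If_{I'}),\qquad|f_{I\cup I'}-f_I|\le|\fB_{I'}|,\label{j1}\\
|\sqrt{u_{I\cup I'}}-\sqrt{u_I}|\le\sqrt{u_{I'}},\qquad|F_{I\cup I'}-F_I-F_{I'}|\le4\sqrt{u_Iu_{I'}}.\label{j2}
\end{gather}
For consecutive intervals $I_1,\dots,I_n$,
\begin{equation}\label{j3}
|F_{I_1\cup\dots\cup I_n}|\le2\Bigl(\sum_j|F_{I_j}|^{1/2}\Bigr)^2.
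\end{equation}
\end{lemma}

\begin{proof}
The identity $X_{I\cup I'}=X_{I'}X_I$ gives $\fA_{I\cup I'}=\fA_I\fA_{I'}(1+g_If_{I'})$ and $f_{I\cup I'}-f_I=e^{ik|I|}\fB_{I'}/(\fA_I\fA_{I\cup I'})$. This proves \eqref{j1}; the branches agree because all the logarithms vanish at $i\infty$.

Write $|\fA_I|=\cosh\theta_I$. By \eqref{fg}, $|g_If_{I'}|\le\tanh\theta_I\tanh\theta_{I'}$, so $|\theta_I-\theta_{I'}|\le\theta_{I\cup I'}\le\theta_I+\theta_{I'}$. The same triangle inequalities hold for $\sqrt u=\phi(\theta)$. They give the first bound in \eqref{j2} and $|u_{I\cup I'}-u_I-u_{I'}|\le2\sqrt{u_Iu_{I'}}$. Also, $|\arg(1+g_If_{I'})|\le\frac\pi2|g_If_{I'}|\le\pi\sqrt{u_Iu_{I'}}$, which completes \eqref{j2}. By induction, the left side of \eqref{j3} is at most $\sum_j|F_{I_j}|+4\sum_{i<j}\sqrt{u_{I_i}u_{I_j}}$.
\end{proof}

The next lemma is a form of the uncertainty principle.

\begin{lemma}\label{unc}
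There is $C_0\ge1$ such that, for all $\beta>0$:
\begin{itemize}
\item[(a)] if $F_I^\#(\xi)\le\beta$ and $|\xi'-\xi|\,|I|\le1+\beta$, then $F_I^\#(\xi')\le C_0\beta$;
\item[(b)] if $|I|\,\|A\|_{L^2(I)}^2\le\beta(1+\beta)$, then $|F_I|\le C_0\beta$ in $\overline{\C^+}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\eta=(1+\beta)/|I|$. For $\Im k\ge\eta$, use \eqref{SP} in (a), and in (b) use the bound $|F_I(k)|\le\|A\|^2_{L^2(I)}/\Im k$ given by \eqref{outer}. For $\Im k<\eta$, apply Lemma \ref{osc} from the Appendix.
\end{proof}

For the rest of this section, except in the proof of Corollary \ref{c1}, $\supp A\subset[0,T]$ and $u=u_T$. Define
\[
m_x=\tfrac12\log(|\fA_x|^2-|\fB_x^*|^2)=u_x+\tfrac12\log(1-|g_x|^2).
\]
This is a version of the entropy function of Bessonov and Denisov \cite{BD}. The following estimate for averages is in the spirit of M\'at\'e, Nevai and Totik \cite{MNT}.

\begin{lemma}\label{aver}
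For $k\in\C^+$, $x\in[0,T]$, and any interval $W\subset[0,T]$,
\[
0\le m_x(k)\le u(k),\qquad\frac1{|W|}\int_Wu_x(k)\,dx\le\Bigl(1+\frac1{2|W|\Im k}\Bigr)u(k).
\]
\end{lemma}

\begin{proof}
By \eqref{ks}, $\partial_x(|\fA|^2-|\fB^*|^2)=2\Im k\,|\fB^*|^2$. So $\partial_xm_x=\Im k\,|g_x|^2/(1-|g_x|^2)$, and $m_x$ increases from $0$ to $m_T\le u$. Moreover,
\[
u_x-m_x=\frac12\log\Bigl(1+\frac{|g_x|^2}{1-|g_x|^2}\Bigr)\le\frac{\partial_xm_x}{2\Im k}.
\]
It remains to average over $W$.
\end{proof}

For a fixed time $y$, we have an estimate of John--Nirenberg type.

\begin{lemma}\label{JN}
Let $y\in[0,T]$, $p\in\mathbb N$, and let $J$ be an interval with $u_y(k_J)\le\beta$. There is $Z\subset J$ with $|Z|\le2^{-p}|J|$ and the following property. If $\xi\in J\setminus Z$ and $u\le\beta$ on $S_\xi\cap\C^+$, then
\[
|F_y(k)-F_y(k_J)|\lesssim p^3\beta,\qquad k\in S_\xi,\quad\Im k\le|J|.
\]
\end{lemma}

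\begin{proof}
Since $\phi$ is increasing and subadditive,
\[
d(z,z')=\phi\Bigl(\operatorname{artanh}\Bigl|\frac{z-z'}{1-\overline{z'}z}\Bigr|\Bigr)=\Bigl(\frac12\log\frac{|1-\overline{z'}z|^2}{(1-|z|^2)(1-|z'|^2)}\Bigr)^{1/2}
\]
is a metric on the unit disc. With $g=g_y$, we have $u_y=m_y+d^2(g,0)$. For a dyadic subinterval $Q$ of $J$, consider the analytic function
\[
\Phi_Q=F_y+\log\bigl(1-\overline{g(k_Q)}\,g\bigr)-\tfrac12\log\bigl(1-|g(k_Q)|^2\bigr).
\]
It satisfies $\Re\Phi_Q=m_y+d^2(g,g(k_Q))\ge0$. The \emph{successors} of $Q$ are the maximal dyadic $Q'\subset Q$ such that
\begin{equation}\label{stop}
|H(k_{Q'})-H(k_Q)|>R\Re H(k_Q)\quad\text{for }H=F_y\text{ or for }H=\Phi_Q.
\end{equation}
Note that $k_{Q'}\in S_\xi$ for all $\xi\in Q'$. By \eqref{locweak}, we can fix an absolute $R$ for which the successors of $Q$ have total length at most $|Q|/2$. Start from $J$, take successors $p$ times, and let $Z$ be the union of the resulting intervals.

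Let $\xi$ be as in the statement and let $Q'\ni\xi$ be dyadic. Let $J=Q_0\supset\dots\supset Q_r$ be the chain of successors that contain $Q'$, so that $r<p$. Put $Q_{r+1}=Q'$ and $k_j=k_{Q_j}$. Either $Q_{j+1}=Q_j$, or the dyadic parent of $Q_{j+1}$ fails \eqref{stop} with $Q=Q_j$. Hence, by \eqref{SP},
\[
|H(k_{j+1})-H(k_j)|\lesssim\Re H(k_j),\qquad H\in\{F_y,\Phi_{Q_j}\}.
\]
Taking $H=\Phi_{Q_j}$ gives $d^2(g(k_{j+1}),g(k_j))\lesssim m_y(k_j)\le\beta$. As $d^2(g(k_0),0)\le\beta$, the triangle inequality yields $u_y(k_j)\lesssim p^2\beta$ for $j\le r+1$. Taking $H=F_y$ and summing in $j$, we get $|F_y(k_{Q'})-F_y(k_J)|\lesssim p^3\beta$. Every $k\in S_\xi$ with $0<\Im k\le|J|$ is at bounded hyperbolic distance from one of these points $k_{Q'}$, so \eqref{SP} applies. The case $k=\xi$ follows by continuity.
\end{proof}

We can now prove the main estimate.

\begin{theorem}\label{main}
Let $\alpha>0$, $L\ge3$, $T=(1+\alpha)e^L$, and $\pi\|A\|_2^2\le\alpha$. Outside a set of measure at most $1+C/L$,
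\[
\sup_xF_x^\#(\xi)\le\frac\alpha{2\pi}\bigl(L+C\log^3L\bigr).
\]
\end{theorem}

\begin{proof}
Put $\kappa=1+\alpha$. By \eqref{outer}, $\int_\R u\le\alpha$. Let $\Gamma$ be the set provided for $u$ by Lemma \ref{minor} from the Appendix. Then $|\R\setminus\Gamma|\le1+C/L$, and for $\xi\in\Gamma$ we have $u\lesssim M_{\rm HL}u(\xi)\lesssim\alpha$ on $S_\xi\cap\C^+$. We will remove from $\Gamma$ two more sets of measure $O(1/L)$.\medskip

\noindent{\bf First step: quiet windows.} A \emph{window} is a dyadic subinterval of $[0,T]$ of generation $0,\dots,n$, where $n=\lceil L/\log2\rceil$. The smallest windows have length at most $\kappa$. By Lemma \ref{unc}(b),
\begin{equation}\label{short}
|F_I|\le C_0\alpha\quad\text{whenever }|I|\le\kappa.
\end{equation}
For a window $W$, let $E_W$ be the union of the sets $\{F_{W'}^\#>\alpha/L^2\}$ over all windows $W'\subset W$. By \eqref{weak},
\begin{equation}\label{count}
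\sum_W|E_W|\lesssim(n+1)^2L^2\lesssim L^4.
\end{equation}
Any interval $I\subset W$ splits into at most two windows of each generation and at most two intervals of length $\le\kappa$. So \eqref{j3} and \eqref{short} give $F_I^\#\le C_1\alpha$ off $E_W$, with some $C_1\ge1$.

Call $W$ \emph{quiet at} $\xi$ if $F_I^\#(\xi)\le C_0C_1\alpha$ for every interval $I\subset W$. The smallest windows are quiet everywhere. Lemma \ref{unc}(a) with $\beta=C_1\alpha$ shows that
\begin{equation}\label{thick}
\text{if $W$ is not quiet at $\xi$, then }[\xi-\kappa/|W|,\xi+\kappa/|W|]\subset E_W.
\end{equation}
If $W$ is quiet at $\xi$, then \eqref{j2} gives, for $x,x'\in W$ and $k\in S_\xi$,
\begin{equation}\label{quiet}
|F_x(k)-F_{x'}(k)|\lesssim\alpha+\sqrt{\alpha u_{x'}(k)}.
\end{equation}

\noindent{\bf Second step: large scales.} For a window $W$, set
\[
\rho_W=\frac\kappa{2|W|},\qquad\eta_W=\frac{L\kappa}{|W|},\qquad R_W=\frac{L^2T}{|W|},\qquad\Psi_W=\frac1{|W|}\int_WF_x\,dx.
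\]
By Lemma \ref{aver}, the function $h_W(s)=(1+1/L)^{-1}\Re\Psi_W(s+i\eta_W)$ satisfies $0\le h_W\le P_{\eta_W}*u$. By \eqref{outer}, $\Psi_W(k+i\eta_W)=(1+1/L)\,\cC h_W(k)$. Apply Lemma \ref{minor} to $h_W$, $\eta_W$, $R_W$ and remove the exceptional sets from $\Gamma$. Their total measure is $\lesssim\sum_WR_W^{-1}=(n+1)/L^2\lesssim1/L$. Whatever the length of $W$,
\[
\min(\eta_W^{-1},R_W)\le\sqrt{R_W/\eta_W}=\sqrt L\,e^{L/2}.
\]
Therefore, for the remaining $\xi\in\Gamma$ and all windows $W$,
\begin{equation}\label{half}
|\Im\Psi_W(\xi+i\tau)|\le\frac{\alpha L}{2\pi}+C\alpha\log^3L,\qquad\tau\ge2\eta_W.
\end{equation}
In the region $S_\xi\cap\{\Im k\ge\rho_W\}$, Lemma \ref{aver} gives $\Re\Psi_W\le2u\lesssim\alpha$. Each point $k$ of this region is joined to the ray in \eqref{half} by a path in the region of hyperbolic length $\lesssim\log L$. By \eqref{SP}, the bound \eqref{half} holds for $|\Psi_W(k)|$ with a larger $C$.

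Suppose also that $W$ is quiet at $\xi$. Choose $x'\in W$ with $u_{x'}(k)\le\Re\Psi_W(k)\lesssim\alpha$. Then \eqref{quiet} shows that $F_x(k)=\Psi_W(k)+O(\alpha)$ for all $x\in W$. Thus, for quiet $W$,
\begin{equation}\label{high}
u_x(k)\le C_2\alpha,\quad|F_x(k)|\le\frac{\alpha L}{2\pi}+C\alpha\log^3L\qquad(x\in W,\ k\in S_\xi,\ \Im k\ge\rho_W).
\end{equation}
We take $C_2$ so large that also $u\le C_2\alpha$ on $S_\xi\cap\C^+$ for $\xi\in\Gamma$.\medskip

\noindent{\bf Third step: small scales.} For every window $W\ne[0,T]$, with left endpoint $y$ and parent $\widehat W$, partition $\R$ into intervals $J$ of length $\rho_W=\kappa/|\widehat W|$. Whenever $J\subset E_{\widehat W}$ and $u_y(k_J)\le C_2\alpha$, apply Lemma \ref{JN} with $\beta=C_2\alpha$ and $p=\lceil5\log_2L\rceil$, and remove $Z$ from $\Gamma$. By \eqref{count}, the total measure removed is $\lesssim2^{-p}L^4\le1/L$.

Fix a remaining $\xi$ and $x\in[0,T]$. Let $W$ be a largest window that contains $x$ and is quiet at $\xi$. If $W=[0,T]$, then $F_x^\#(\xi)\lesssim\alpha$. Otherwise $\widehat W$ is not quiet at $\xi$. By \eqref{thick} and \eqref{high}, the interval $J\ni\xi$ of the partition is then one of those just treated. For $k\in S_\xi$ with $\Im k\le\rho_W$, we get $|F_y(k)-F_y(k_J)|\lesssim p^3\alpha$. In particular, $u_y(k)\lesssim p^3\alpha$, and \eqref{quiet} with $x'=y$ gives
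\[
|F_x(k)|\le|F_y(k_J)|+C\alpha\log^3L.
\]
The value $F_y(k_J)$, and the values $F_x(k)$ with $\Im k\ge\rho_W$, are bounded in \eqref{high}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t1}]
Since we can enlarge $T$, it is enough to consider large $N$. Let $C$ be the constant in Theorem \ref{main}, and put
\[
\Lambda=\log N+(C+1)(\log\log N)^3,\quad\alpha=\frac{2\pi\lambda}\Lambda,\quad\mu=\frac\alpha{\pi\delta^2},\quad L=\log(N\Lambda^2).
\]
For large $N$, we have $L+C\log^3L\le\Lambda$ and $\lambda+\lambda^2\le(\Lambda/2\pi)^2\alpha(1+\alpha)$. The coefficient $A^{(\mu)}$ satisfies $\pi\|A^{(\mu)}\|_2^2\le\alpha$ and is supported in $[0,T/\mu]$, where $T/\mu=\pi T\delta^2/\alpha\le(1+\alpha)e^L$. By Theorem \ref{main} and \eqref{dil}, for the original $A$,
\[
|\{\sup_xF_x^\#>\lambda\}|\le\frac{1+C/L}\mu=\Bigl(\frac\Lambda2+O(1)\Bigr)\frac{\delta^2}\lambda.\qedhere
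\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Let $T_n=\exp(2^n)$, $I_n=[T_n,T_{n+1}]$, and $\delta_n=\|A\|_{L^2(I_n)}$, so that $\sum2^n\delta_n^2<\infty$. For every fixed $\lambda>0$, Theorem \ref{t1} and \eqref{weak} give
\[
\bigl|\bigl\{\sup_{x\in I_n}F^\#_{[T_n,x]}>\lambda\bigr\}\bigr|=O_{\lambda,A}(2^n\delta_n^2),\qquad|\{F_{I_n}^\#>2^{-n}\}|\lesssim2^n\delta_n^2.
\]
By the Borel--Cantelli lemma and \eqref{j3}, $\sup_{x\ge T_n}F^\#_{[T_n,x]}(\xi)\to0$ for a.e.\ $\xi$. For such $\xi$, Lemma \ref{unc}(b) and \eqref{j3} give $\sup_xF_x^\#(\xi)<\infty$, so $X(x,\xi)$ is bounded. The second row of $X_{[T_n,x]}(\xi)$ tends to $(0,1)$ uniformly in $x\ge T_n$. Hence the second row of $X(x,\xi)=X_{[T_n,x]}(\xi)X(T_n,\xi)$ converges.
\end{proof}

\section{Chirps, the lower bound in Q2, and the sets of divergence in Q1}

Both constructions rest on one formula, which is uniform in the amplitude of the chirp.

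\begin{lemma}\label{chirp}
Let $h\in C^1[0,M]$ be real, $\max|h|+\int_0^M|h'|\le V$, and $R=1+V$. If $A(t)=h(t)e^{-it^2/2}$ on $[0,M]$, then
\[
F_x(k)=i\int_0^x\frac{h^2(t)\,dt}{k+iR-t}+O(V^2),\qquad0\le x\le M,\quad\Im k\ge0.
\]
\end{lemma}

\begin{proof}
Both $F_x$ and the integral are analytic in $\C^+$, and bounded and continuous in its closure. So it suffices to take $k=\xi\in\R$. Put $s=\xi-t$. The points $\xi\pm4R$ cut $[0,x]$ into at most three intervals. We show that each of them satisfies
\begin{equation}\label{piece}
F_I(\xi)=i\int_I\frac{h^2\,dt}{s+iR}+O(V^2),\qquad u_I(\xi)\lesssim V^2.
\end{equation}
The lemma then follows from \eqref{j2}. If $|s|\le4R$ on $I$, the integral is $O(V^2)$, and so is $F_I$, by Lemma \ref{unc}(b) with $\beta=128V^2$.

Now let $|s|\ge4R$ on $I=[y,y']$. For $t\in I$, write $\fA=\fA_{[y,t]}(\xi)$, $Y=e^{-it^2/2}\fB^*_{[y,t]}(\xi)$, and $\gamma=Y/\fA$. Then $|\gamma|<1$, $\gamma(y)=0$, and
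\[
Y'=isY-h\fA,\qquad\fA'=-hY.
\]
Let $z=2(h/s)\big/\bigl(1+\sqrt{1-4h^2/s^2}\bigr)$. This real function solves $h(1+z^2)=sz$. Since $|h/s|\le1/4$,
\[
|z|\le\tfrac12,\qquad\max_I|z|+\int_I|z'|\lesssim V,\qquad zh=h^2/s+O(V^4/|s|^3).
\]
Direct differentiation gives $(\fA-izY)'=izh(\fA-izY)-iz'Y$. Therefore,
\[
F_{[y,t]}(\xi)=i\int_y^tzh-\log(1-iz\gamma)-i\int_y^t\frac{z'\gamma}{1-iz\gamma}=i\int_y^tzh+O\bigl(V\max_I|\gamma|\bigr).
\]
Taking real parts and using \eqref{fg}, we find $\max|\gamma|^2\lesssim V\max|\gamma|$. So $\max|\gamma|\lesssim V$, and the error is $O(V^2)$. Finally, $|zh-h^2/(s+iR)|\lesssim V^4|s|^{-3}+V^2Rs^{-2}$, and the integral of this over $|s|\ge4R$ is $O(V^2)$. This proves \eqref{piece}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{t1}]
We can assume that $N$ is large. Put
\[
\Lambda=\tfrac12\log N-2\log\log N,\qquad V^2=\lambda/\Lambda,\qquad M=\delta\sqrt T/V,
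\]
and let $A=Ve^{-it^2/2}$ on $[0,M]$ and $A=0$ elsewhere. Since $V^2\le\lambda$, we have $(M/R)^2\ge N/2$. For $M/\log N\le\xi\le M$, Lemma \ref{chirp} with $x=k=\xi$ gives
\[
\fM_w(\xi,A)\ge V^2\bigl(\log(\xi/R)-C\bigr)\ge V^2\bigl(\tfrac12\log N-\log\log N-C\bigr)>\lambda.
\]
Dilate with $\mu=M/T$. The new coefficient is supported on $[0,T]$ and has norm $\delta$. For it, $\fM_w>\lambda$ on an interval of length
\[
\mu M\Bigl(1-\frac1{\log N}\Bigr)=\Lambda\Bigl(1-\frac1{\log N}\Bigr)\frac{\delta^2}\lambda\ge(\Lambda-1)\frac{\delta^2}\lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Assume (a). The functions $\fA(x,\xi)$, $\fB(x,\xi)$ and $F_x(\xi)=-\int_0^xA(t)g_t(\xi)\,dt$ are continuous in $(x,\xi)$. The Cauchy criterion shows that $\mathcal D(A)$ is $G_{\delta\sigma}$. The function $\fM_w$ is lower semicontinuous, so $G$ is $G_\delta$. If $\fA(x,\xi)$ converges, its limit is nonzero, and so its continuous argument $v_x(\xi)$ converges too. Hence $G\subset E$.

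Now assume (b). We construct $A$ in three steps.\medskip

\noindent{\bf First step: a sample with a prescribed profile.} Let $\psi\in C_c^\infty(\R)$ be real and $\varphi=\psi^2$. We claim that there is $D=D(\psi)\ge1$ such that, for every $M\ge3$, some $A\in C_c^\infty(0,DM^2)$ satisfies $\|A\|_2^2=\int\varphi/\log M$ and
\begin{equation}\label{sample}
F_x(k)=i\theta\varphi(\xi)+O_\psi(1/\log M),\qquad0\le x\le DM^2,\quad\xi\in\R,\quad k\in S_\xi,
\end{equation}
with some $\theta=\theta(x,k,\xi)\in[0,1]$. Moreover, one can take $\theta=0$ when $x=DM^2$, and for each $\xi$ there is $x$ such that one can take $\theta=1$ when $k=\xi$.

By modulation, we can assume that $\supp\psi\subset(0,D)$. Apply Lemma \ref{chirp} on $[0,DM]$ to $h(t)=\psi(t/M)/\sqrt{\log M}$, and dilate with $\mu=1/M$. Here $1\le R=O_\psi(1)$. With $\tau=x/M^2$ and $k'=k+iR/M\in S_\xi$, we obtain
\[
F_x(k)\log M=i\int_0^\tau\frac{\varphi(s)\,ds}{k'-s}+O_\psi(1)=i\varphi(\xi)\log\frac{|k'|}{|k'-\tau|}+O_\psi(1).
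\]
The second equality holds because $\varphi$ is Lipschitz and $|s-\xi|\le\sqrt2\,|k'-s|$. If $\varphi(\xi)=0$, there is nothing more to prove. Otherwise $\xi$ lies in a fixed compact subset of $(0,D)$, so $|k'|$ and $|k'-D|$ are bounded below in terms of $\psi$. Hence the last logarithm equals $\log^+(1/|k'-\tau|)+O_\psi(1)$. The quantity $\log^+(1/|k'-\tau|)$ lies in $[0,\log M]$. It is $O_\psi(1)$ for $\tau=D$, and it is $\log M+O_\psi(1)$ for $k=\tau=\xi$. The claim follows.\medskip

\noindent{\bf Second step: choosing the profiles.} Write $E=\bigcup_{j\ge0}E_j$, where $E_0=G$ and $E_j=\bigcap_{n\ge1}O_{j,n}$ with open sets $O_{j,n}$ decreasing in $n$. For each $(j,n)$, choose a countable family of functions $\psi\in C_c^\infty(O_{j,n})$, $0\le\psi\le1$, such that the sets $\{\psi=1\}$ cover $O_{j,n}$ and each point lies in only finitely many supports. A Whitney decomposition provides one. Multiply the squares $\psi^2$ by $n$ if $j=0$ and by $2^{-j}$ if $j\ge1$. List all the resulting functions as $\varphi_1,\varphi_2,\dots$, adding zero functions if necessary.

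If $\xi\notin E_j$, only finitely many functions with index $j$ are nonzero at $\xi$. If $\xi\in E_j$, then for every $n$ some $\psi$ with index $(j,n)$ equals $1$ at $\xi$. Therefore,
\begin{equation}\label{limsup}
\limsup_{m\to\infty}\varphi_m(\xi)\quad\text{is}\quad\begin{cases}+\infty,&\xi\in G,\\ \text{positive and finite},&\xi\in E\setminus G,\\0,&\xi\notin E.\end{cases}
\end{equation}

\noindent{\bf Third step: joining the samples.} Let $x_0=0$. Place the sample for $\varphi_m$ on $[x_{m-1},x_m]$, where $x_m=x_{m-1}+D_mM_m^2$. Choose $M_m$ so large that the error in \eqref{sample} is at most $4^{-m}$, and so that
\[
\frac{w(x_m)}{\log M_m}\int\varphi_m<2^{-m}\epsilon.
\]
This is possible because $\log x_m\le3\log M_m$ for large $M_m$ and $\liminf w(x)/\log x=0$. The resulting $A$ is smooth, and $\int|A|^2w<\epsilon$.

For $I=[x_{m-1},x]$ with $x\le x_m$, the real part of \eqref{sample} gives $u_I\le4^{-m}$ in $\overline{\C^+}$. Hence $|f_I|\le2^{1/2-m}$ and $|\fB_I|\lesssim2^{-m}$. By \eqref{j1}, the ratio $f_x=\fB/\fA$ converges uniformly, and
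\[
F_x(k)=F_{x_{m-1}}(k)+i\theta\varphi_m(\xi)+O(2^{-m}),\qquad x\in[x_{m-1},x_m],\quad k\in S_\xi.
\]
Taking $x=x_m$ and $\theta=0$, we see that $F_{x_m}$ converges uniformly in $\overline{\C^+}$ to a bounded function. Since $\theta\in[0,1]$ and the value $1$ occurs at $k=\xi$, each of $\fM(\xi,A)$ and $\fM_w(\xi,A)$ is infinite exactly when $\sup_m\varphi_m(\xi)=\infty$. Likewise, $F_x(\xi)$ converges exactly when $\varphi_m(\xi)\to0$. As noted at the start of the proof, convergence of $F_x(\xi)$ is equivalent to that of $\fA(x,\xi)$. Since $\fB=f_x\fA$, it is also equivalent to convergence of the pair $(\fA,\fB)$. Now \eqref{limsup} completes the proof.
\end{proof}

\section{Appendix}

Here we prove the two auxiliary results used in Section 2. The first concerns a single transfer matrix.

\begin{lemma}\label{osc}
Let $\eta,\beta>0$, $u_I(\xi+i\eta)\le\beta$, and $\eta|I|\le1+\beta$. Then
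\[
|F_I(k)-F_I(\xi+i\eta)|\lesssim\beta,\qquad\Im k\ge0,\quad|k-\xi|\le4\eta.
\]
\end{lemma}

\begin{proof}
By symmetry, we can take $\xi=0$ and $\eta=1$. We drop the subscript $I$ and write $\ell=|I|\le1+\beta$ and $B_r=\{|k|<r\}$. For $0<\tau<20$, we have $\int_{-20}^{20}u(s+i\tau)\,ds\lesssim u(i+i\tau)\lesssim\beta$. Thus
\begin{equation}\label{area}
\iint_{B_{20}\cap\C^+}u\lesssim\beta.
\end{equation}

Suppose first that $\beta\le c$, where $c\le1$ is a small absolute constant. For $k\in B_{20}\cap\C^+$, both $|\fB(k)|^2$ and $|\fB(\bar k)|^2=e^{2\ell\Im k}|\fB^*(k)|^2$ are at most $C(e^{2u(k)}-1)$. So the subharmonic function $\log(1+|\fB|^2)$ is $\lesssim u(k)$ at both $k$ and $\bar k$. The mean value inequality and \eqref{area} give $|\fB|^2\lesssim\beta$ on $B_{19}$. By \eqref{det}, $\fA(k)\overline{\fA(\bar k)}=1+O(\beta)$ there. If $c$ is small, $\fA$ has no zeros in $B_{19}$, and $\log|\fA(\bar k)|=-u(k)+O(\beta)$ for $k\in B_{19}\cap\C^+$. So $\log|\fA|$ is harmonic in $B_{19}$ with $L^1$ norm $O(\beta)$. Hence $|F'|\lesssim\beta$ on $B_5$, which suffices.

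Now let $\beta>c$. By \eqref{det}, $|\fA\fA^*|\le1+|\fB\fB^*|\le|\fA|^2$ in $\C^+$, so $\log|\fA(\bar k)|\le u(k)+\ell\Im k$ there. Subharmonicity and \eqref{area} give $\log|\fA|\le C\beta$ on $B_{19}$. This handles the real part of $F$. For the imaginary part we use Backlund's argument. Take $|\zeta|=1$ with $\zeta\fA(i)\ge1$, and put $H(z)=\zeta\fA(i+z(k-i))$. The entire function $H(z)+\overline{H(\bar z)}$ is at least $2$ at the origin, and its modulus is at most $2e^{C\beta}$ for $|z|\le2$. By Jensen's formula, $\Re H$ has $O(\beta)$ zeros on $[0,1]$. On each interval free of such zeros, $\arg H$ changes by at most $\pi$. Hence $|v(k)-v(i)|\lesssim1+\beta\lesssim\beta$.
\end{proof}

The second result is a real-variable statement. The constants $1$ and $1/\pi$ in it are the ones that enter Theorem \ref{t1}.

\begin{lemma}\label{minor}
Let $u\ge0$, $\int_\R u\le\alpha$, and $L\ge3$. There is a set $\Gamma$ with $|\R\setminus\Gamma|\le1+C/L$, on which $M_{\rm HL}u\le4\alpha$, and which has the following property. If $\eta,R>0$ and $0\le h\le P_\eta*u$, then
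\[
\sup_{\tau\ge\eta}|\Im\cC h(\xi+i\tau)|\le\frac\alpha\pi\log\bigl(1+\min(\eta^{-1},R)\bigr)+C\alpha\log^3L
\]
for all $\xi\in\Gamma$ outside a set of measure $\lesssim1/R$.
\end{lemma}

\begin{proof}
We can assume that $\int u>0$.\medskip

\noindent{\bf First step: the set $\Gamma$.} The average of $u$ over each component of the open set $\Omega_0=\{M_{\rm HL}u>4\alpha\}$ is at least $2\alpha$. Indeed, its compact subsets can be covered, with overlap at most two, by subintervals on which the average exceeds $4\alpha$. Replace $u$ on each component by its average, and call the result $u_1$. F.~Riesz's rising sun lemma, applied to $\int_{-\infty}^su_1-\alpha s$, gives an open set $\Omega$ such that $u_1\le\alpha$ a.e.\ off $\Omega$ and $u_1$ has average $\alpha$ on each component $Q$ of $\Omega$. This function of $s$ increases strictly on each component of $\Omega_0$, so $\Omega_0\subset\Omega$. Consequently,
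\[
\int_Qu=\alpha|Q|,\qquad|\Omega|\le1,\qquad u\le\alpha\text{ a.e.\ off }\Omega,\qquad M_{\rm HL}u\le4\alpha\text{ off }\Omega.
\]
Let $d_Q(\xi)=\operatorname{dist}(\xi,Q)$, and let $\Delta=\sum_Q|Q|^2/(|Q|+d_Q)^2$ be the Marcinkiewicz function. For $\varphi\ge0$ and $p\ge2$,
\[
\int\Delta\varphi\lesssim\sum_Q|Q|\inf_QM_{\rm HL}\varphi\le\int_\Omega M_{\rm HL}\varphi\lesssim p\|\varphi\|_{p'}.
\]
So $\|\Delta\|_p\lesssim p$. Taking $p=2\log L$, we get $|\{\Delta>C\log L\}|\le1/L$. Define
\[
\Gamma=\{\xi:\ \Delta(\xi)\le C\log L\ \text{ and }\ d_Q(\xi)\ge|Q|/L\text{ for all }Q\}.
\]
Then $|\R\setminus\Gamma|\le1+3/L$. For $\xi\in\Gamma$,
\begin{equation}\label{logs}
\int_Q\frac{u(s)+\alpha}{|s-\xi|}\,ds\lesssim\alpha\log L\,\frac{|Q|}{|Q|+d_Q(\xi)}.
\end{equation}
This is clear if $d_Q\ge|Q|$. Otherwise $Q$ is covered by $O(\log L)$ dyadic annuli around $\xi$, and each contributes $O(\alpha)$.\medskip

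\noindent{\bf Second step: flattening $h$.} Let $\nu$ be the measure on $\R^2$ that equals $u(s)\,ds\,ds'/|Q|$ on each square $Q\times Q$ and places the mass $u(s)\,ds$ on the diagonal $s'=s$ over $\R\setminus\Omega$. Its first marginal is $u$, and its second marginal has density at most $\alpha$. Put $\omega=h/(P_\eta*u)\in[0,1]$ and define $\widetilde h$ by
\[
\int\varphi\,\widetilde h=\iiint\varphi(s'+t)\,\omega(s+t)P_\eta(t)\,dt\,d\nu(s,s'),\qquad\varphi\in C_0(\R).
\]
Then $0\le\widetilde h\le\alpha$ and $\int\widetilde h\le\alpha$. The same formula with $\varphi(s+t)$ in place of $\varphi(s'+t)$ gives $\int\varphi h$. Let $k=\xi+i\tau$ with $\xi\in\Gamma$ and $\tau\ge\eta$. Since
\[
\int\frac{P_\eta(t)\,dt}{|s+t-k|^2}=\frac{1+\eta/\tau}{(s-\xi)^2+(\eta+\tau)^2}\le\frac2{(s-\xi)^2},
\]
the Cauchy--Schwarz inequality in $t$ and \eqref{logs} yield
\begin{align*}
|\cC h(k)-\cC\widetilde h(k)|&\le\frac2\pi\iint\frac{|s-s'|\,d\nu}{|s-\xi|\,|s'-\xi|}\le\sum_Q\int_Q\frac{u(s)\,ds}{|s-\xi|}\int_Q\frac{ds'}{|s'-\xi|}\\
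&\lesssim\alpha\Delta(\xi)\log^2L\lesssim\alpha\log^3L.
\end{align*}

\noindent{\bf Third step: exponentiation.} We use the classical exponential representation of Herglotz functions. Let $H_\pm=\exp(\pm i\pi\,\cC\widetilde h/\alpha)$. Since $0\le\widetilde h\le\alpha$, the functions $\pm(H_\pm-1)$ have nonnegative imaginary part in $\C^+$. As $k\to i\infty$, they are asymptotic to $-(\alpha k)^{-1}\int\widetilde h$. Hence
\[
\pm(H_\pm(k)-1)=\int\frac{d\sigma_\pm(s)}{s-k},\qquad\sigma_\pm\ge0,\quad\sigma_\pm(\R)\le1.
\]
On the ray $k=\xi+i\tau$, $\tau\ge\eta$, these integrals are at most $1/\eta$ in modulus. By \eqref{weak}, they are also at most $R$, unless $\xi$ belongs to a set of measure $\lesssim1/R$. Since $\exp(\pi|\Im\cC\widetilde h|/\alpha)=\max_\pm|H_\pm|$, the lemma follows.
\end{proof}

\end{document}
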